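\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Sections of quadratic modules and of their closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the convex sets which are affine sections of a finitely generated preordering $T$, of its sequential closure $T^{\ddagger}$, and of its closure $\overline{T}$ in the finest locally convex topology. Among bounded convex sets, these are respectively the countable unions of spectrahedral shadows defined over a finitely generated field, all $F_\sigma$ sets, and all closed sets. The same holds for quadratic modules. For the two closures, a single explicit preordering of $\R[x,y,z]$, describing a surface, produces all of these sets. Its closure has every closed cone of countable dimension as a linear section, in particular the closure of every quadratic module of every finitely generated algebra. In dimension one, sections of the closure are always semialgebraic.
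\end{abstract}

\maketitle

In Section 1 we state the main results. They concern the problem, studied by Cimpri\v c, Marshall and Netzer in \cite{CMN}, of describing the closure of a finitely generated quadratic module. Theorem \ref{main} says exactly which convex sets can be seen at each of the stages $T\subseteq T^{\ddagger}\subseteq\overline{T}$. Theorem \ref{univ} says that the closure of one fixed preordering in three variables already contains all closed cones of countable dimension.

In Section 2 we develop a way of computing parts of a closure which needs neither stability nor bounded polynomials. It turns systems of linear inequalities between the values of an unknown function at different points into preorderings; see Theorem \ref{real}.

In Section 3 this is applied to one particular system, which reads a description of a cone from the digits of a real number. This proves Theorem \ref{univ}.

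Section 4 deals with the preordering itself; see Theorem \ref{exact}. In Section 5 we show that dimension two is the least possible, and that for quadratic modules compactness of the semialgebraic set does not help.

Section 6 is an appendix to Section 4. It contains a lemma on computable subspaces of polynomial rings.

\section{Sections of Cones}

All real vector spaces have at most countable dimension and carry the finest locally convex topology, so all linear maps are continuous. Cones are convex and contain $0$. A cone $C$ is \emph{pointed} if $C\cap -C=\{0\}$. We write $C^{\vee}$ for the set of linear functionals that are nonnegative on $C$, and $C^{\ddagger}$ for the set of limits of sequences in $C$. We use the following facts from \cite[Section 1]{CMN}. A convergent sequence spans a finite dimensional space. A sequentially closed set is closed. For a cone $C$ one has $\overline{C}=C^{\vee\vee}$, and $f\in C^{\ddagger}$ iff there is $q$ with $f+\epsilon q\in C$ for all $\epsilon>0$.

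The \emph{quadratic module} generated by elements $g_1,\dots,g_s$ of a commutative $\R$-algebra $A$ is $M=\sum A^2+\sum A^2g_1+\dots+\sum A^2g_s$. The \emph{preordering} they generate is the quadratic module generated by all products of distinct $g_i$. We write $\mathcal{K}_M$ for the set of real points where all $g_i$ are nonnegative, and $\operatorname{Pos}(K)$ for the cone of elements nonnegative on $K$. We need the Representation Theorem of Putinar and Jacobi \cite{P} \cite{J} in this form: if a quadratic module $M$ of a polynomial ring contains $1-x_i^2$ for each variable $x_i$, then it contains every polynomial which is strictly positive on $\mathcal{K}_M$.

A \emph{section} of a subset $P$ of a vector space $V$ is a set $\iota^{-1}(P)$, where $\iota:\R^k\to V$ is affine. A \emph{linear section} is a set $\iota^{-1}(P)$, where $\iota:E\to V$ is linear and $E$ may have infinite dimension. Note: if the section is non-empty and contains no line, then $\iota$ is injective, so the section is a copy of the intersection of $P$ with an affine subspace.

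Interest in $\overline{M}$ comes from the moment problem \cite{KM} \cite{S}. The basic methods for computing it are stability \cite{PS} \cite{Sc1} and Schm\"udgen's fibre theorem \cite{S}. In \cite{CMN} they are combined into a recursion, which is shown to give $\overline{M}$ in many cases but not in all. When $M$ is stable, or $\overline{M}=\operatorname{Pos}(\mathcal{K}_M)$, every section of $\overline{M}$ is semialgebraic. Netzer \cite{N} found a preordering with $T^{\ddagger}\ne\overline{T}$. We know of no published result on what sections of $T^\ddagger$ and $\overline{T}$ can look like in general.

A \emph{spectrahedral shadow} defined over a field $F\subseteq\R$ is a set
$$\Big\{e\in\R^k\ \Big|\ \exists w:\ A_0+\sum_ie_iA_i+\sum_jw_jA_j'\succeq0\Big\},$$
where the $A_i$, $A_j'$ are symmetric matrices over $F$. These are the feasible sets of semidefinite programming; see \cite{Sc2}.

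\begin{theorem}\label{main}
Let $S\subseteq\R^k$ be non-empty and convex, and let $L$ be the space of directions of the lines contained in $\overline{S}$. Let $T$ range over the finitely generated preorderings of polynomial rings over $\R$.
\begin{enumerate}
\item $S$ is a section of some $\overline{T}$ iff $S$ is closed.
\item $S$ is a section of some $T^{\ddagger}$ iff $S$ is an $F_\sigma$ set and $S+L=S$.
\item $S$ is a section of some $T$ iff $S$ is a countable union of spectrahedral shadows, all defined over one finitely generated subfield of $\R$.
\end{enumerate}
The same holds for finitely generated quadratic modules, provided $L=0$ in the case of {\rm(2)}.
\end{theorem}

In (1) and (2) the preordering need not depend on $S$ or on $k$:

\begin{theorem}\label{univ}
There is a preordering $T_0$ of $\R[x,y,z]$, generated by finitely many polynomials with integer coefficients, such that $\R[x,y,z]/(T_0\cap -T_0)$ has dimension $2$ and the following hold.
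\begin{enumerate}
\item For every closed cone $C$ in a space $E$ of at most countable dimension there is a linear map $\iota:E\to\R[x,y,z]$ with
$$C=\iota^{-1}(T_0^{\ddagger})=\iota^{-1}(\overline{T_0}).$$
\item Every finite dimensional $F_\sigma$ cone with pointed closure is a linear section of $T_0^{\ddagger}$.
\end{enumerate}
\end{theorem}

Convex sets with a universal family of sections are known in convex geometry. Grz\k a\'slewicz \cite{G} constructed one for the convex bodies of a fixed dimension. The point of Theorem \ref{univ} is that finitely many polynomial inequalities produce such an object, for all dimensions at once. Part (1) contains the following as special cases.

\begin{cor}
The closure of any quadratic module of any finitely generated $\R$-algebra is a linear section of $\overline{T_0}$. So is $\operatorname{Pos}(K)$, for any subset $K$ of any $\R^n$.
\end{cor}

Thus a description of $\overline{T_0}$ would include a description of all closures in all dimensions. Also, no o-minimal structure defines all sections of $\overline{T_0}$, since a closed convex set in the plane can have a countably infinite set of extreme points.

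\begin{proof}[Proof of Theorem \ref{main}, given Theorems \ref{univ} and \ref{exact}]
Let $M$ be a finitely generated quadratic module. Sections of $\overline{M}$ are closed. If $W_d$ is the space of polynomials of degree $\le d$, then $M^{\ddagger}=\bigcup_d\overline{M\cap W_d}$, so sections of $M^{\ddagger}$ are $F_\sigma$. Writing sums of squares of degree $\le 2d$ by means of Gram matrices, we see that $\iota^{-1}(M)$ is a countable union of spectrahedral shadows, defined over the field generated by the coefficients of $\iota$ and of the generators of $M$.

Suppose $S=\iota^{-1}(T^{\ddagger})$ and $v\in L$. Put $f=\iota(v)-\iota(0)$. Since $\iota(\overline{S})\subseteq\operatorname{Pos}(\mathcal{K}_T)$, $f$ vanishes on $\mathcal{K}_T$. By the Positivstellensatz \cite{M}, $f$ is nilpotent modulo the ideal $T\cap-T$. By the binomial series, $\epsilon\pm f$ is a square modulo this ideal for each $\epsilon>0$. So $\pm f\in T^{\ddagger}$, and $S+L=S$. This proves that all the conditions are necessary.

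If $S$ is closed, apply Theorem \ref{univ} (1) to the closure of the cone generated by $\{1\}\times S$, and set the first coordinate equal to $1$. In (2), divide by $L$ to reduce to $L=0$. Then the cone generated by $\{1\}\times S$ is $F_\sigma$ and has pointed closure, so Theorem \ref{univ} (2) applies. Sufficiency in (3) is Theorem \ref{exact}.
\end{proof}

\section{Inequalities with Substitutions}

A \emph{system} consists of an integer $r\ge1$ and finitely many triples $(a_k,b_k,\psi_k)$, where $a_k,b_k\in\Q^r$ and $\psi_k:[0,1]\to[0,1]$ is a non-constant affine map with rational coefficients. A \emph{right side} is a tuple $\mathbf{f}=(c,(f_k)_k)$ with $c\in\R$ and $f_k\in\R[y]$. We consider the inequalities
\begin{equation}\label{sys}
\langle a_k,u(\psi_k(y))\rangle+\langle b_k,u(y)\rangle\le f_k(y)
\end{equation}
for an unknown function $u=(u_1,\dots,u_r)$ on $[0,1]$.

A \emph{weak solution} is any function $u:[0,1]\to[0,\infty)^r$ which satisfies (\ref{sys}) for all $k$ and all irrational $y\in[0,1]$. We call $\mathbf{f}$ \emph{approximately solvable} if there is $\sigma\in\sum\R[y]^2$ with the following property: for each $\epsilon>0$ there is a continuous $u:[0,1]\to[0,c]^r$ with $u_1=\sigma$, which satisfies (\ref{sys}) up to an error $\epsilon$ for all $k$ and all $y\in[0,1]$.

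\begin{theorem}\label{real}
For each system there are a preordering $T$ of $\R[x,y,z]$, with finitely many generators in $\Z[x,y,z]$ and with $T\cap-T\ne\{0\}$, and a linear map $\Phi$ from right sides to $\R[x,y,z]$, such that:
\begin{enumerate}
\item If $\mathbf{f}$ is approximately solvable, then $\Phi(\mathbf{f})\in T^{\ddagger}$.
\item If $\Phi(\mathbf{f})\in\overline{T}$, then there is a weak solution.
\item If $\Phi(\mathbf{f})\in T^{\ddagger}$, then there is a weak solution such that $u_1$ is a polynomial.
\end{enumerate}
\end{theorem}

The values of $u$ will appear as the multipliers in a representation of $\Phi(\mathbf{f})$. Degree considerations force these multipliers to be constant along certain lines, and the lines carry values from one point of $[0,1]$ to another.

We construct $T$ and $\Phi$. Let $\psi$ run through the distinct maps among the $\psi_k$, the identity and the zero map. Put
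$$G=\prod_\psi(x-\psi(y)),\qquad \omega_\psi=\Big(\frac{G}{x-\psi(y)}\Big)^2,\qquad \Gamma=\{G=0\}\cap[0,1]^2.$$
On $\Gamma$, the polynomial $\omega_\psi$ vanishes off the line $x=\psi(y)$. It is positive at the points of this line with irrational $y$.

Let $v=(\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r,\nu)$ be a vector of $2r+1$ unknowns. Consider the following list of formal inequalities, which we call \emph{rows}:
$$\begin{array}{ll}
\text{row }0: & \alpha_1+\dots+\alpha_r\le rc,\\
\text{row }1: & \beta_1+\dots+\beta_r\le rc,\\
\text{row }2: & x\nu\le0,\\
\text{rows }3,\dots,m: & \omega_{\psi_k}\cdot(\langle a_k,\alpha\rangle+\langle b_k,\beta\rangle)\le\omega_{\psi_k}f_k(y)\quad\text{(all $k$)},\\
 & \pm\,\omega_{\rm id}\cdot(\alpha_j-\beta_j)\le0\quad\text{(all $j$)},\\
 & \pm\,\omega_0\cdot(\nu-\beta_1)\le0,\\
\text{row }\infty: & \sum_jv_j\le(2r+1)c.
\end{array}$$
Write row $i$ as $\sum_jA_{ij}v_j\le F_i$. Then $A_{ij}\in\Q[x,y]$ does not depend on $\mathbf{f}$, and $F_i\in\R[x,y]$ is linear in $\mathbf{f}$. Put $D_0=D_2=\{x-x^2\}$, $D_1=\{y-y^2\}$, and $D_i=\{x-x^2,y-y^2,G,-G\}$ for the other rows. Put
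$$\Lambda_\infty=\prod_{i=0}^m(z-i),\qquad\Lambda_i=\frac{\Lambda_\infty}{z-i}\quad(0\le i\le m).$$
Summing over all rows, including $\infty$, define
$$g_j=\sum_iA_{ij}\Lambda_i^2,\qquad\Phi(\mathbf{f})=\sum_iF_i\Lambda_i^2.$$
Let $T$ be generated by the $g_j$ and by the polynomials $\gamma\Lambda_i^2$, $\gamma\in D_i$. The generators have rational coefficients, which can be scaled to integers, and $G\Lambda_\infty^2\in T\cap-T$. Let $\Pi$ be the set of products of distinct generators, including the empty product.

We call the following lines \emph{test lines}:
$$\{p\}\times\R\ \ (p\in\Gamma),\qquad\{a\}\times\R\times\{0\},\quad\R\times\{a\}\times\{1\}\ \ (a\in[0,1]).$$
Those of the first kind are \emph{vertical}, the others \emph{horizontal}. On a vertical line, each $g_j$ is monic of degree $2m+2$ in $z$, and each other generator is a nonnegative constant times some $\Lambda_i^2$. On a horizontal line all generators are nonnegative constants. So the restriction of $\pi\in\Pi$ to a test line is zero or has positive leading coefficient.

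A \emph{certificate} for a polynomial $F$ consists of a nonnegative polynomial $s_{\pi,l}$ on $l$, for each test line $l$ and each $\pi\in\Pi$ with $\pi|_l\ne0$, such that
\begin{enumerate}
\item[(i)] $F|_l=\sum_\pi s_{\pi,l}\,\pi|_l$ for each $l$;
\item[(ii)] $s_{\pi,l}$ and $s_{\pi,l'}$ agree on $l\cap l'$ whenever both are defined.
\end{enumerate}
A representation $F=\sum_\pi s_\pi\pi$ with sums of squares $s_\pi$ restricts to a certificate. The next lemma is a form of the argument of \cite{PS} that degree bounds imply closedness. Fix a non-principal ultrafilter $\mathcal{U}$ on the positive integers.

\begin{lemma}\label{cert}
Suppose $F^{(n)}\to F$ and $s^{(n)}$ is a certificate for $F^{(n)}$. Then the limits $\lim_{\mathcal{U}}s^{(n)}_{\pi,l}$ exist and form a certificate for $F$. Every element of $\overline{T}$ has a certificate.
\end{lemma}

\begin{proof}
Fix $l$, and a half-line of $l$ on which all nonzero $\pi|_l$ are positive. There $0\le s^{(n)}_{\pi,l}\pi\le F^{(n)}$. The $F^{(n)}$ form a bounded sequence in a finite dimensional space. So the $s^{(n)}_{\pi,l}$ have bounded degree and are uniformly bounded on an interval. Hence they converge along $\mathcal{U}$. Nonnegativity, (i) and (ii) pass to the limit. The set of polynomials having a certificate is therefore sequentially closed, hence closed, and it contains $T$.
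\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
(1) Let $\sigma$, $\epsilon$ and $u$ be as in the definition. Choose $p_j\in\R[y]$ with $|p_j^2-u_j|\le\epsilon$ on $[0,1]$, and $N$ with $x(1-x)^{2N}<\epsilon$ on $[0,1]$. Substitute the sums of squares
$$\alpha_j=p_j(x)^2,\qquad\beta_j=p_j(y)^2,\qquad\nu=\sigma(y)(1-x)^{2N},$$
and put $R_i=F_i-\sum_jA_{ij}v_j$. There is a constant $B$, depending only on the system, such that $R_0+B\epsilon\in\R[x]$ and $R_1+B\epsilon\in\R[y]$ are positive on $[0,1]$, and $R_i+B\epsilon$ is positive on $\Gamma$ for $i=3,\dots,m,\infty$.

Since $1-x^2=(1-x)^2+2(x-x^2)$, the Representation Theorem applies, in one or two variables. It shows that $R_i+B\epsilon$ lies in the quadratic module generated by $D_i$ for $i\ne2$. It also shows that
$$R_2+\epsilon\sigma(y)=\sigma(y)\big(\epsilon-x(1-x)^{2N}\big)$$
lies in the quadratic module generated by $D_2$. The polynomial $q=B\sum_{i\ne2}\Lambda_i^2+\sigma(y)\Lambda_2^2$ does not depend on $\epsilon$, and
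$$\Phi(\mathbf{f})+\epsilon q=\sum_jv_jg_j+\sum_{i\ne2}(R_i+B\epsilon)\Lambda_i^2+(R_2+\epsilon\sigma(y))\Lambda_2^2\in T.$$

(2) By Lemma \ref{cert}, $\Phi(\mathbf{f})$ has a certificate. Let $l$ be the vertical line over $p\in\Gamma$. Leading terms cannot cancel in (i), so each term has degree at most $2m+2$. Hence $s_{g_j,l}$ is a constant $v_j(p)\ge0$. Also, there is no contribution from any $\pi$ which has a factor $g_j$ and a further factor. All remaining $\pi$ are nonnegative on $l$. Evaluating (i) at $z=i$ gives
$$\sum_jA_{ij}(p)v_j(p)\le F_i(p)\qquad(0\le i\le m).$$

On a horizontal line $\Phi(\mathbf{f})$ is constant, so all $s_{\pi,l}$ are constant. The generators belonging to $\alpha_1,\dots,\alpha_r$ are nonzero on the lines $\{a\}\times\R\times\{0\}$. By (ii), $\alpha(p)$ depends only on the first coordinate of $p$. In the same way $\beta(p)$ depends only on the second. So $\alpha$ and $\beta$ are functions on $[0,1]$.

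The rows containing $\omega_{\rm id}$ give $\alpha(y)=\beta(y)$ for irrational $y$. If $y$ is irrational then so is $\psi_k(y)$. The rows containing $\omega_{\psi_k}$ now show that $u=\beta$ is a weak solution. The rows containing $\omega_0$ show that $u_1(y)=\nu(0,y)$ for irrational $y$.

(3) Write $\Phi(\mathbf{f})+q/n=\sum_\pi s_\pi^{(n)}\pi$ with sums of squares $s_\pi^{(n)}$, and apply the proof of (2) to the limit certificate given by Lemma \ref{cert}. Let $s^{(n)}$ be the multiplier of the generator belonging to $\nu$. On the strip $[0,1]\times\R\times\{2\}$ all generators are nonnegative and $\Phi(\mathbf{f})$ vanishes. So there
$$0\le\Lambda_2(2)^2\,x\,s^{(n)}(x,y,2)\le q(x,y,2)/n.$$
Hence $s^{(n)}(x,y,2)$ has degree at most $\deg q$ in $y$ for $0<x\le1$, and therefore also for $x=0$. For $y\in[0,1]$ we have $\nu(0,y)=\lim_{\mathcal{U}}s^{(n)}(0,y,2)$. By Lagrange interpolation this limit is a polynomial in $y$. It agrees with $u_1$ at the irrational points, and the values of $u_1$ at rational points play no role.
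\end{proof}

Note: Row 2 lets the perturbation $q$ bound the degree of a multiplier. A related effect is behind the example in \cite{N}.

\section{A Universal Preordering}

By a \emph{digit} we mean one of $0,2,4,6,8$. For a digit $d$ put $\psi_d(y)=(y+d)/10$ and $I_d=\psi_d([0,1])$. Two different intervals $I_d$ are at distance at least $1/10$. Put $\chi_4=1$, $\chi_6=-1$ and $\chi_0=\chi_2=\chi_8=0$.

Our system has the unknown $u=(\sigma,\rho,\tau)$. Its right side depends linearly on $b\in\R$ and $h,p,t\in\R[y]$. We take $c=10^5b$, and the inequalities are the following, where $d$ runs through the digits:
\begin{align}
&\sigma(y)\le t(y),\qquad\rho(y)\le p(y),\label{a}\\
&\rho(y)\le10^4\rho(\psi_d(y)),\label{b}\\
&\tau(y)\le\tau(\psi_d(y))+\rho(\psi_d(y))+\chi_d\,(h(y)+\sigma(y)),\label{c}\\
&3b\le\tau(\psi_8(y))\le3b.\label{d}
\end{align}
We define $T_0$ to be the preordering which the construction of Section 2 attaches to this system. The set $\mathcal{K}_{T_0}$ lies in a union of ten planes.

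The idea is that $p$ marks a number $\theta$. By (\ref{b}), $\rho$ vanishes at all decimal shifts of $\theta$. Along these shifts $\tau$ adds up values of $h+\sigma$, and each digit $8$ tests the sign of the sum. Storing information in the digits of one real number is familiar from analog computation \cite{SS}.

A \emph{path} of length $n\ge0$ is a sequence $y_0,\dots,y_n$ in $[0,1]$ with $y_i=\psi_{a_i}(y_{i+1})$ for digits $a_i$. Its \emph{word} is $a_0\cdots a_{n-1}$. It is determined by its word and its end point $y_n$. For $H=\sum_{n\ge1}H_ny^n\in y\R[y]$ put $\|H\|=\sum|H_n|$, and define the \emph{sum} along a path by
$$\Sigma(H)=\sum_{i<n}\chi_{a_i}H(y_{i+1}).$$
Subwords always consist of consecutive digits.

\begin{lemma}\label{word}
Let $\ell(H)=\sum_{n=1}^Nc_nH_n$ with $|c_n|\le1$, and let $0<\eta\le1$. There is a non-empty word $w$ without the digit $8$ such that, for all $H\in y\R[y]$:
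\begin{enumerate}
\item $|\Sigma(H)-\ell(H)|\le\eta\|H\|$ for every path with word $w$;
\item $|\Sigma(H)|\le3\|H\|$ for every path whose word is a subword of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\|H\|\le1$. Implied constants depend only on $N$. Let $\delta=10^{-\mu}$ with an integer $\mu\ge1$, and put $\delta_i=2\cdot10^{-i}\delta$. For $I\subseteq\{1,\dots,N\}$, the number $\xi_I=\sum_{i\in I}\delta_i\le\delta$ has a finite decimal expansion with digits $0$ and $2$, and $|H(\xi_I)|\le\delta$. For $1\le n\le N$ the difference
$$\Delta_n=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}H(\xi_I)$$
is the integral of $H^{(n)}(t_1+\dots+t_n)$ over $\prod_{i\le n}[0,\delta_i]$. On $[0,\delta]$ we have $H^{(n)}/n!=H_n+O(\delta)$. So
$$\Delta_n=\kappa_n(H_n+O(\delta)),\qquad\text{where }\kappa_n=n!\,\delta_1\cdots\delta_n=O(\delta).$$

Make a list of terms $\pm H(\xi)$ by writing out $\operatorname{sgn}(c_n)\Delta_n$ exactly $\lfloor|c_n|/\kappa_n\rfloor$ times, for $n=1,\dots,N$ in turn. The list does not depend on $H$, and its sum is $\ell(H)+O(\delta)$. A run of consecutive terms consists of complete copies of the $\pm\Delta_n$ and at most $2^{N+1}$ other terms. So its sum has absolute value at most $\sum|c_nH_n|+O(\delta)\le1+O(\delta)$. Fix $\mu$ so large that both error terms are at most $\eta/2$.

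Let $J$ be the length of the list, and choose $\lambda\ge\mu+N$ with $J\cdot10^{-\lambda}\le\eta/2$. Replace each term $\pm H(\xi)$ by the digit $4$ or $6$, according to the sign, followed by the first $\lambda$ decimals of $\xi$. Put a digit $0$ in front, and call the result $w$.

Along a path with word $w$, the term $\pm H(\xi)$ is reproduced as $\pm H(\xi')$ with $\xi\le\xi'\le\xi+10^{-\lambda}\le1/2$. Since $|H'|\le1$ on $[0,1/2]$, this changes the sum by at most $\eta/2$, which proves (1). In a subword, only the last of the digits $4$, $6$ can lack some of its $\lambda$ followers, and it contributes at most $1$. The total is at most $1+\eta/2+\eta/2+1\le3$.
\end{proof}

\begin{prop}\label{prog}
Let $\ell_1,\ell_2,\dots$ be linear forms on $y\R[y]$, each depending on finitely many coefficients. There is a linear map $\Psi:y\R[y]\times y\R[y]\to\R[x,y,z]$ such that:
\begin{enumerate}
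\item Suppose $\sigma\in y^2\R[y]$ is a sum of squares, $\sigma\le t$ on $[0,1]$, $\|h\|+\|\sigma\|\le2h_1$, and $\ell_j(h+\sigma)\ge0$ for all $j$. Then $\Psi(h,t)\in T_0^{\ddagger}$.
\item If $\Psi(h,0)\in\overline{T_0}$, then $\ell_j(h)\ge0$ for all $j$.
\item If $\Psi(h,t)\in T_0^{\ddagger}$, then there is $\sigma\in y\R[y]$ with $0\le\sigma\le t$ on $[0,1]$ and $\ell_j(h+\sigma)\ge0$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Scale the $\ell_j$ so that their coefficients have absolute value at most $1/2$. For each $j$ and each integer $i\ge4$, apply Lemma \ref{word} to the form $\ell_j(H)+2H_1/i$ with $\eta=1/i$. Enumerate the resulting words as $w_1,w_2,\dots$, and write $|w_l|$ for the length of $w_l$.

Let $\theta=0.d_0d_1d_2\dots$ be the decimal obtained by writing $|w_l|+l$ digits $8$ followed by $w_l$, for $l=1,2,\dots$ in turn. It is not eventually periodic. So the numbers $\theta_n=0.d_nd_{n+1}\dots$ are irrational, and $\theta_n=\psi_{d_n}(\theta_{n+1})$. Let $\Psi(h,t)$ be the image under $\Phi$ of the right side given by $h$, $t$ and
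$$b=2h_1,\qquad p=10^5b\,(y-\theta)^2.$$

We first prove (2) and (3). Theorem \ref{real} gives a weak solution. In case (2), $\sigma$ vanishes at the irrational points, so we may take $\sigma=0$. In case (3), $\sigma$ is a polynomial, and $0\le\sigma\le t$ on $[0,1]$ by continuity; in particular $\sigma(0)=0$. Put $H=h+\sigma$.

By (\ref{a}), $\rho(\theta_0)=0$, and then $\rho(\theta_n)=0$ for all $n$ by (\ref{b}). Given $l$, choose $n<n'$ with $d_n\cdots d_{n'}=8w_l8$. By (\ref{d}), $\tau(\theta_n)=\tau(\theta_{n'})$. Adding up (\ref{c}) shows that $\Sigma(H)\ge0$ along the path $\theta_{n+1},\dots,\theta_{n'}$, whose word is $w_l$. Hence $\ell_j(H)+2H_1/i+\|H\|/i\ge0$ for all $i$ and $j$. Let $i\to\infty$.

For (1) we show that the right side is approximately solvable. If $h_1=0$ then $h=\sigma=0$, and $u=0$ is a solution. Otherwise we may scale so that $b=1$. Then $H=h+\sigma$ satisfies $\|H\|\le1$ and $H_1=1/2$. By Lemma \ref{word}, $\Sigma(H)\ge0$ along every path whose word is some $w_l$, and $\Sigma(H)\ge-3$ along every path whose word is a subword of some $w_l$. Fix $\epsilon>0$ and define
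$$\rho(y)=\min\Big\{10^5,\ \min_{n\ge0}\big(10^{2n+5}(y-\theta_n)^2+10^{4n}\epsilon\big)\Big\}.$$
Only finitely many $n$ matter, so $\rho$ is continuous. Clearly $\rho\le p+\epsilon$. If $\rho(y)<10$, then the minimizing index $n$ satisfies $|y-\theta_n|<10^{-n-2}$.

\smallskip
Claim 1: (\ref{b}) holds.

This is clear if $\rho(\psi_d(y))\ge10$. Otherwise let $n$ be the minimizing index at $\psi_d(y)$. Then $d=d_n$, so $y-\theta_{n+1}=10(\psi_d(y)-\theta_n)$. The term with index $n+1$ at $y$ is therefore $10^4\rho(\psi_d(y))$.

\smallskip
Define the \emph{weight} of a path to be $W=\Sigma(H)+\sum_{i<n}\rho(y_i)$. Call a path \emph{simple} if $n\ge1$ and none of $y_1,\dots,y_{n-1}$ lies in $I_8$.

\smallskip
Claim 2: A simple path has $W\ge-3$. If $y_0,y_n\in I_8$, then $W\ge0$.

Suppose first that $\rho(y_0)<10$, so $|y_0-\theta_m|<10^{-m-2}$ for some $m$. Let $e\ge1$ be least with $d_{m+e}=8$. Then $e\le m+1$. Indeed, if $e>1$ then position $m+1$ lies in one of the inserted words $w_l$, so $e\le|w_l|+1\le m+1$. By induction on $i\le\min\{n,e\}$ we get
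$$|y_i-\theta_{m+i}|<10^{i-m-2}\le1/10,$$
so that $y_i$ lies in no $I_d$ with $d\ne d_{m+i}$. As the path is simple, it follows that $n\le e$, that its word is $d_m\cdots d_{m+n-1}$, and that $n=e$ if $y_n\in I_8$. Apart from a possible initial $8$, the word is thus a subword of some $w_l$. If $y_0,y_n\in I_8$, the word is $8$ or $8w_l$. Since $\rho\ge0$, both assertions follow.

Now suppose $\rho(y_0)\ge10$. Each step with $\rho(y_i)\ge10$ contributes at least $9$ to $W$. After removing the initial steps of this kind, what is left has length $0$ or is a path of the kind just treated. So $W\ge6$. This proves Claim 2.

\smallskip
Choose a continuous $\varphi:[0,1]\to[0,3]$ which is $0$ on $I_8$ and $3$ on the other $I_d$. Cutting an arbitrary path at its points in $I_8$ and using Claim 2, we see that $\varphi(y_0)+W\ge-3$, and that $\varphi(y_0)+W\ge0$ if $y_n\in I_8$. As in the construction of sub-actions in ergodic optimization \cite{Je}, put
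$$\tau(y)=3+\inf\big(\varphi(y_0)+W+n\epsilon\big),$$
the infimum being over all paths, of any length $n$, with $y_n=y$. The path of length $0$ gives $\tau\le3+\varphi$. So $0\le\tau\le6$, and $\tau=3$ on $I_8$, which is (\ref{d}). Paths with $n>6/\epsilon$ do not matter, so $\tau$ is a minimum of finitely many continuous functions. Extending a path ending at $\psi_d(y)$ by one step gives (\ref{c}) up to the error $\epsilon$. Finally $\sigma$, $\rho$, $\tau$ take values in $[0,10^5]$. So Theorem \ref{real} (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
(1) Dividing by $C\cap-C$, we may assume that $C$ is pointed. Since $C=C^{\vee\vee}$ and $E$ is a countable union of finite dimensional spaces, there are $L_1,L_2,\ldots\in C^{\vee}$ with $C=\bigcap_j\{L_j\ge0\}$. Their span $E'$ separates the points of $E$.

By a lemma of Mackey \cite{Ma}, $E$ has a basis $e_1,e_2,\dots$ whose coordinate functionals $e_n^*$ form a basis of $E'$. We recall the construction. For odd $n$, take the first vector of a fixed spanning sequence of $E$ which is not in the span of $e_1,\dots,e_{n-1}$. Correct it by these vectors to get $e_n$ with $e_i^*(e_n)=0$ for $i<n$. Choose $e_n^*\in E'$ with $e_n^*(e_n)=1$, and correct it by the earlier $e_i^*$ so that it kills the earlier $e_i$. For even $n$, exchange the roles of $E$ and $E'$.

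Each $e_n^*$ is a difference of two elements of $C^{\vee}$. Their sum $P_n$ satisfies $|e_n^*|\le P_n$ on $C$. Choose $\epsilon_n>0$ with $\epsilon_n|P_n(e_i)|\le2^{-n}$ for $i\le n$. Then $P=\sum_n\epsilon_nP_n$ converges pointwise on $E$. Put
$$h_e=P(e)\,y+\sum_n\epsilon_ne_n^*(e)\,y^{n+1}.$$
For $e\in C$ we have $\|h_e\|\le2P(e)$. Each $L_j$ is a finite combination of the $e_n^*$, so $L_j(e)=\ell_j(h_e)$ for a form $\ell_j$ as in Proposition \ref{prog}. Put $\iota(e)=\Psi(h_e,0)$. Parts (1) and (2) of that proposition, with $\sigma=0$, give
$$C\subseteq\iota^{-1}(T_0^{\ddagger})\subseteq\iota^{-1}(\overline{T_0})\subseteq C.$$

(2) By (1) we may assume $C\ne\{0\}$. Since $\overline{C}$ is pointed, there are linear coordinates $(e_0,e)\in\R\times\R^k$ in which $\sum_{i=1}^k|e_i|\le e_0/4$ on $C$. The set $\{e\mid(1,e)\in C\}$ is convex and $F_\sigma$, so it is the union of non-empty compact convex sets $B_1\subseteq B_2\subseteq\cdots$. Apply Proposition \ref{prog} to the forms
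$$\ell_{d,v}(H)=2^dH_{2k+2d}+\Big(\max_{e'\in B_d}\langle v,e'\rangle\Big)H_1-\sum_{i=1}^kv_iH_{i+1},$$
where $d\ge1$ and $v\in(\Q\cap[-1,1])^k$. Put $\iota(e_0,e)=\Psi(h,t)$ with
$$h=e_0y+\sum_{i=1}^ke_iy^{i+1},\qquad t=e_0y^{2k+2}.$$

Suppose $e_0=1$ and $e\in B_{d_0}$. Take $\sigma=\sum_{1\le d<d_0}2^{-d-1}y^{2k+2d}$. Then $\sigma\le t$ on $[0,1]$ and $\|h\|+\|\sigma\|\le2$. For $d<d_0$ we have $\ell_{d,v}(h+\sigma)\ge\frac12-\frac14-\frac14=0$. For $d\ge d_0$ we have $\ell_{d,v}(h+\sigma)\ge0$ because $e\in B_d$. So $\iota(C)\subseteq T_0^{\ddagger}$.

Conversely, suppose $\iota(e_0,e)\in T_0^{\ddagger}$, and take $\sigma$ from Proposition \ref{prog} (3). From $0\le\sigma\le t$ we get $e_0\ge0$ and $\sigma\in y^{2k+2}\R[y]$. Choose $d$ with $2k+2d>\deg\sigma$. Then $\langle v,e\rangle\le e_0\max_{e'\in B_d}\langle v,e'\rangle$ for all our $v$. So $e\in e_0B_d$, and $(e_0,e)\in C$.

Finally, $\R[x,y,z]/(T_0\cap-T_0)$ has dimension at most $2$ because $T_0\cap-T_0\ne\{0\}$. Equality follows from (1) and Proposition \ref{one} below.
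\end{proof}

\section{Sections before Taking Closures}

\begin{theorem}\label{exact}
Let $S\subseteq\R^k$ be convex, and suppose $S$ is a countable union of spectrahedral shadows defined over a finitely generated field. Then $S$ is a section of a finitely generated preordering $T$ of a polynomial ring. If $S$ is the union of a computable sequence of spectrahedral shadows over $\Q$, then $T$ and the affine map can be defined over $\Q$.
\end{theorem}

The converse of the second statement also holds, by the Gram matrix argument in Section 1. So the sections defined over $\Q$ are exactly the convex unions of computable sequences of rational spectrahedral shadows. This is analogous to Higman's embedding theorem for groups \cite{H}. It says that the sets certified by any computable hierarchy of semidefinite programs, if their union is convex, are together certified by one sums of squares hierarchy in the sense of \cite{L}, with finitely many fixed constraints. As an example for the first statement, every open convex set is a section of a finitely generated preordering, being a union of rational polytopes.

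A \emph{coordinate subalgebra} of $\R[X]=\R[X_1,\dots,X_n]$ is one generated by some of the variables.

\begin{lemma}\label{sparse}
Let $B_1,\dots,B_m$ be coordinate subalgebras of $\R[X]$, let $h_1,\dots,h_m\in\R[X]$, and put $P=(\sum B_1^2)h_1+\dots+(\sum B_m^2)h_m$. There is a finitely generated preordering $T$ of $\R[X,\lambda_1,\dots,\lambda_m,\eta]$, defined over the field generated by the coefficients of the $h_i$, such that for $f\in\R[X]$
$$f\in P\iff\lambda_1+\dots+\lambda_m+\eta f\in T.$$
\end{lemma}

Note: Since $Bh=(\sum B^2)h+(\sum B^2)(-h)$, summands of the form $Bh$ are allowed too.

\begin{proof}
Let $J$ be the ideal generated by $\eta^2$, the $\lambda_i\eta$, and the $\lambda_i\lambda_j$ with $i\ne j$. Let $T$ be generated by these polynomials, their negatives, and
$$g_i=\lambda_i^2+\eta h_i,\qquad\lambda_i,\qquad\lambda_i(1-\lambda_i),\qquad\lambda_i(1-X_l^2)\quad(X_l\in B_i).$$
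Then $J\subseteq T$, and we compute modulo $J$.

Let $\sigma\in\sum B_i^2$. For large $N$, the polynomial $R=1-\lambda_i(1-\lambda_i)^{2N}\sigma$ is positive where $0\le\lambda_i\le1$ and $|X_l|\le1$ for $X_l\in B_i$. By the Representation Theorem in $B_i[\lambda_i]$, it lies in the quadratic module generated by $\lambda_i$, $1-\lambda_i$ and these $1-X_l^2$. So $\lambda_iR\in T$, and
$$\lambda_i+\eta\sigma h_i\equiv\lambda_iR+(1-\lambda_i)^{2N}\sigma g_i\in T.$$
Summing over $i$ proves one implication.

Conversely, take a representation of $\sum\lambda_i+\eta f$ in $T$. Let $s_0$ be the multiplier of $1$, and $s_i$ that of $g_i$. Set all $\lambda_i=0$ and compute in $\R[X,\eta]/(\eta^2)$. All other products of generators vanish, so $\eta f=s_0+\eta\sum_is_ih_i$. The sum of squares $s_0$ vanishes for $\eta=0$, so it is divisible by $\eta^2$. Thus $f=\sum_is_i(X,0,0)h_i$.

Fix $i$. Consider the real points with $\eta=0$, $\lambda_j=0$ for $j\ne i$, $0<\lambda_i<1$, and $|X_l|\le1$ for $X_l\in B_i$. All generators are nonnegative there, so $0\le\lambda_i^2s_i\le\lambda_i$. The variables $X_l\notin B_i$ are unrestricted, so they do not occur in the polynomial obtained from $s_i$ by setting $\eta=0$ and $\lambda_j=0$ for $j\ne i$. Hence $s_i(X,0,0)$ lies in $B_i$, and it is a sum of squares in $B_i$.
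\end{proof}

For a real symmetric matrix $G=(G_{ij})_{i,j\ge0}$ with finitely many nonzero entries, put $G(u,v)=\sum G_{ij}u^iv^j$ and
$$\sigma_G=(1-t)^2G(u,u)+2t(1-t)G(u,v)+t^2G(v,v)\in\R[t,u,v].$$

\begin{lemma}\label{psd}
$\sigma_G$ is a sum of squares iff $G\succeq0$.
\end{lemma}

\begin{proof}
We have $G\succeq0$ iff $G(u,v)=\sum_la_l(u)a_l(v)$ for some polynomials $a_l$. In that case $\sigma_G=\sum_l((1-t)a_l(u)+ta_l(v))^2$.

Conversely, if $\sigma_G$ is a sum of squares, then $\sigma_G=\sum_l((1-t)a_l+tb_l)^2$ with $a_l,b_l\in\R[u,v]$. So $\sum a_l^2=G(u,u)$, $\sum b_l^2=G(v,v)$ and $\sum a_lb_l=G(u,v)$. The first two equations force $a_l\in\R[u]$ and $b_l\in\R[v]$. Setting $v=u$ gives $\sum(a_l(u)-b_l(u))^2=0$. Thus $G(u,v)=\sum a_l(u)a_l(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let the field be $\Q(\theta_1,\dots,\theta_p)$. Write each shadow as a countable union by imposing bounds $|e_i|,|w_j|\le N$, $N=1,2,\dots$. Homogenize with a variable $e_0\ge0$, and clear denominators by multiplying with squares. We obtain matrix pencils $A_n(\xi)=\sum_j\xi_jA_{n,j}$ in the variables $\xi=(e_0,e,w)$, whose entries are integer polynomials in the $\theta_i$. Each condition $A_n(\xi)\succeq0$ includes the inequalities $e_0\ge0$ and $|\xi_j|\le Ne_0$ for some $N$. In particular it forces $\xi=0$ when $e_0=0$. Since $S$ is convex, $e\in S$ iff
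\begin{equation}\label{sum}
\begin{gathered}
\text{there are vectors $\xi^{(n)}$, almost all zero, with $A_n(\xi^{(n)})\succeq0$}\\
\text{and }\textstyle\sum_n(\xi^{(n)}_0,\dots,\xi^{(n)}_k)=(1,e).
\end{gathered}
\end{equation}

We may assume that the sequence $(A_n)$ is computable, when each $\theta_i$ is replaced by a variable $\Theta_i$. In the second statement of the theorem this is given, with no $\theta_i$ at all. In general it costs one more parameter. List effectively all pencils of the above shape as $A'_1,A'_2,\dots$. Let $Z$ be the set of indices of those we use, and put $\theta_0=\sum_{n\in Z}3^{-n}$. For each $n$, and each $a=\sum_{i=1}^n\delta_i3^{-i}$ with $\delta_i\in\{0,1\}$ and $\delta_n=1$, add to $A'_n$ the inequalities
$$ae_0\le\Theta_0e_0\le(a+3^{-n}/2)e_0.$$
The resulting family is computable. For $\Theta_0=\theta_0$ and $e_0>0$, the new inequalities hold for exactly one $a$ if $n\in Z$, and for no $a$ otherwise. So (\ref{sum}) is unchanged.

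Regard the matrices $A_{n,j}$ as infinite matrices, different $n$ occupying disjoint diagonal blocks. Let $Y=(t,u,v,\omega,\Theta)$, with a new variable $\omega$. Define $r_{n,j}\in\Z[Y]$ by
$$r_{n,j}=\sigma_{A_{n,j}}-\omega^{j+1}\quad(0\le j\le k),\qquad r_{n,j}=\sigma_{A_{n,j}}\quad(j>k).$$
By Lemma \ref{machine} in the appendix, there are further variables and a finite sum $U=\sum_iB_ih_i$, with coordinate subalgebras $B_i$ and integer polynomials $h_i$, such that $U\cap\R[Y]$ is the span of the $r_{n,j}$. Put
$$P=\sum\R[t,u,v]^2+U+\sum_i\R[Y](\Theta_i-\theta_i),\qquad f_e=\omega+\sum_{i=1}^ke_i\omega^{i+1}.$$

In any representation of $f_e$ in $P$, the component in $U$ lies in $\R[Y]$, because all other terms do. So $f_e\in P$ iff, after substituting $\Theta=\theta$,
$$f_e=\sigma-\sum_{n,j}\xi_j^{(n)}r_{n,j}$$
for some $\sigma\in\sum\R[t,u,v]^2$ and real numbers $\xi^{(n)}_j$, almost all zero. The terms free of $\omega$ say that $\sigma=\sigma_G$, where $G$ is the block diagonal sum of the $A_n(\xi^{(n)})$. The other terms give the equation in (\ref{sum}). By Lemma \ref{psd}, $f_e\in P$ iff $e\in S$. Now apply Lemma \ref{sparse}.
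\end{proof}

\section{Dimension One and the Compact Case}

The dimension in Theorem \ref{univ} cannot be lowered.

\begin{prop}\label{one}
Let $A$ and $M$ be finitely generated, with $\dim(\frac{A}{M\cap-M})\le1$. Then every section of $\overline{M}$ is semialgebraic.
\end{prop}

The proof uses two facts from \cite{CMN}, valid under this hypothesis.
\begin{enumerate}
\item[(a)] If all elements bounded on $\mathcal{K}_M$ lie in $\R+M\cap-M$, then $\overline{M}$ is finitely generated and stable, i.e., its elements in a given finite dimensional space have representations of bounded degree \cite[Theorems 2.7 and 4.1]{CMN}.
\item[(b)] If $f$ is bounded on $\mathcal{K}_M$, then $\overline{M}=\bigcap_{a\le\lambda\le b}\overline{M+(f-\lambda)}$ for suitable $a,b$ \cite[Proposition 2.5 and Theorem 2.8]{CMN}.
\end{enumerate}

\begin{proof}
Take a counterexample with $M\cap-M$ maximal. Passing to the quotient, assume $M\cap-M=\{0\}$. In case (a), sections of $\overline{M}$ are spectrahedral shadows. So (b) applies to some $f\notin\R$. By maximality, each $\overline{M+(f-\lambda)}$ has semialgebraic sections. It suffices to show that, for a given affine map $\iota$ and for $\lambda$ outside a finite set, the condition $\iota(e)\in\overline{M+(f-\lambda)}$ is semialgebraic in $(e,\lambda)$.

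View $A$ as an $\R[s]$-algebra via $s\mapsto f$. Since $\dim A\le1$, the algebra $A\otimes_{\R[s]}\R(s)$ has finite dimension $N$ over $\R(s)$. So $A[1/p]$ is free of rank $N$ over $\R[s,1/p]$, for some nonzero $p\in\R[s]$. For $p(\lambda)\ne0$ this gives a basis of $A/(f-\lambda)$ in which the multiplication table, the generators of $M$ and the map $\iota$ depend rationally on $\lambda$. In this algebra each sum of squares is a sum of $N$ squares, and the topology is the euclidean one. So our condition is expressed by a first order formula.
\end{proof}

If $T$ is a finitely generated preordering and $\mathcal{K}_T$ is compact, then $\overline{T}=\operatorname{Pos}(\mathcal{K}_T)$ by Schm\"udgen's theorem; see \cite{M}. For quadratic modules, compactness imposes no restriction on the sections of the closure.

\begin{cor}
There is a finitely generated quadratic module $M$ of $\R[x,y,z,u,v]$ with $\mathcal{K}_M=\emptyset$, such that parts {\rm(1)} and {\rm(2)} of Theorem \ref{univ} hold with $M$ in place of $T_0$.
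\end{cor}

\begin{proof}
The quadratic module $N$ of $\R[u,v]$ generated by $u-1$, $v-1$ and $\frac12-uv$ is closed and proper \cite[Example 3.6]{CMN}. So there is $L\in N^{\vee}$ with $L(1)=1$. Let $M$ be the quadratic module generated by $T_0$ and $N$. Clearly $\mathcal{K}_M=\emptyset$.

Applying $L$ to the variables $u,v$ gives an $\R[x,y,z]$-linear retraction onto $\R[x,y,z]$. For $g\in N$ the bilinear form $(a,a')\mapsto L(aa'g)$ is positive semidefinite, so the retraction maps each $s^2g$ to a sum of squares. Hence it maps $M$ into $T_0$. By continuity, $M^{\ddagger}$ and $\overline{M}$ meet $\R[x,y,z]$ in $T_0^{\ddagger}$ and $\overline{T_0}$ respectively.
\end{proof}

We do not know whether Theorem \ref{univ} holds for a preordering of $\R[x,y]$. Also, although sections of all the iterated sequential closures $T^{\ddagger},(T^{\ddagger})^{\ddagger},\dots$ are $F_\sigma$ sets, our results do not determine the possible lengths of this sequence, a question raised in \cite{CMN}.

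\section{Appendix}

We prove the lemma used in Section 4. Encoding counter machines in linear problems over polynomial rings is a known technique; see for example \cite{LSZ}.

\begin{lemma}\label{machine}
Let $r_0,r_1,\dots$ be a computable sequence in $\Z[Y]$, where $Y=(Y_1,\dots,Y_e)$. There are a polynomial ring $\R[X]$ with $Y$ among its variables, finitely many coordinate subalgebras $B_i$, and $h_i\in\Z[X]$, such that $(\sum_iB_ih_i)\cap\R[Y]$ is the $\R$-span of the $r_n$.
\end{lemma}

\begin{proof}
We use a machine with finitely many states $q\ge1$ and counters $c_1,\dots,c_p\ge0$, where $p>e$. Each state has one instruction, of one of four kinds:
\begin{enumerate}
\item increase $c_l$ by $1$ and go to $q'$;
\item if $c_l=0$ go to $q'$, otherwise decrease $c_l$ by $1$ and go to $q''$;
\item print $\pm Y_1^{c_1}\cdots Y_e^{c_e}$ and go to $q'$;
\item halt.
\end{enumerate}
Counter machines compute all computable functions \cite{Mi}. So there is such a machine which, started in state $1$ with $c_p=n$ and the other counters zero, prints terms with sum $r_n$ and halts. We add a clock, which starts at $0$ and increases by $1$ at each step.

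Take variables $Z_1,\dots,Z_p,W,Q$, with $Z_l=Y_l$ for $l\le e$. Encode the configuration with state $q$, counters $c$ and clock $j$ by the monomial $Q^qZ^cW^j$. Let $B=\R[Z,W]$, and let $B_{(l)}$ be obtained from $B$ by omitting $Z_l$. To each state $q$ attach, according to the kind of its instruction, the space
\begin{enumerate}
\item $B\,(Q^q-WZ_lQ^{q'})$;
\item $B_{(l)}(Q^q-WQ^{q'})+B\,(Z_lQ^q-WQ^{q''})$;
\item $B\,(Q^q-WQ^{q'}\mp1)$;
\item $B\,Q^q$.
\end{enumerate}
Let $U$ be the sum of these spaces and of
$$\R[Z_p]\,Q,\qquad B\,(W-1),\qquad B\,(Z_l-1)\quad(l>e).$$

Modulo $U$, a halting configuration is zero. Any other configuration equals its successor plus the term printed in that step, if there is one. So the initial configuration $QZ_p^n$, which lies in $U$, is congruent to $r_n$. Thus $r_n\in U$.

Conversely, let $f\in U\cap\R[Y]$. Write $f$ as a finite linear combination of monomial multiples of the polynomials displayed above, each monomial lying in the corresponding subalgebra. Choose $N$ larger than all exponents of $W$ that occur, and larger than the running times of all inputs $n$ for which $QZ_p^n$ is used.

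Define a linear map $\phi:\R[Z,W,Q]\to\R[Y]$ as follows. On $B$ it is the substitution $W=1$, $Z_l=1$ for $l>e$. A configuration is sent to the sum of the terms printed from that configuration on, until the machine halts or the clock is at least $N$. All other monomials are sent to $0$. Then $\phi$ sends each $QZ_p^n$ which is used to $r_n$, and it kills all other terms of our combination. So $f=\phi(f)$ is in the span of the $r_n$.
\end{proof}

\end{document}
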